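\documentclass[12pt]{article}

\usepackage{algpseudocode}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Alt}{{\rm Alt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Finding blocks of imprimitivity\\
by tracing Schreier generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $G$ be a transitive permutation group of degree $n$ with
  generating set $S$. Beals proved that in time
  $O(n\log^5 n+n|S|\log^2 n)$ one can show that $G$ is primitive, find a
  block system, or show that every primitive action of $G$ on the points
  or on a block system is large. His proof modifies the algorithm of
  Sch\"onert and Seress and revises its analysis.

  We give a short direct proof, which quotes only the bound of Kelsey and
  Roney-Dougal on nonredundant bases. The most involved step of the
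  earlier proof, building transversals of short words for a succession of
  subgroups, is replaced by following one point through a product of
  Schreier generators. This also lowers the time to
  $O(n\log^4 n+n|S|\log^2 n)$.
\end{abstract}

\section{Introduction}
\subsection{Background}
Throughout, $G=\langle S\rangle$ is a transitive permutation group on a
set $\Omega$ of $n\geq 2$ points. A $G$-invariant partition of $\Omega$ is
{\em nontrivial}\/ if it has at least two cells. If moreover the cells are
not singletons, it is a {\em block system}\/ and its cells are
{\em blocks}. The group is {\em primitive}\/ if it has no block system.
Logarithms are binary, and all algorithms are deterministic. Permutations
are stored as arrays, along with their inverses. Thus a word of length $k$
in stored permutations can be applied to one point in time $O(k)$, and
multiplied out in time $O(nk)$.

Atkinson~\cite{Atkinson} showed how to find a block system, or prove that
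none exists, in time $O(n^2|S|)$. Beals~\cite{Beals93}, and then Sch\"onert
and Seress~\cite{SS}, obtained the bound $O(n\log^3|G|+n|S|\log|G|)$. This
is nearly linear for {\em small-base}\/ groups, those with $\log|G|$
polylogarithmic in $n$. Recently Beals~\cite{Beals25} reduced the first
term to $n\log^2|G|\log n$, and showed that for nearly linear time it is
enough that $G$ induce a small-base group on some block system. Our
purpose is to give a simpler proof of his theorem.

\subsection{Transversals and Schreier generators}
Fix a point $\alpha$. The algorithm of Sch\"onert and Seress keeps a
subgroup $H\leq G_\alpha$ and a transversal of short words $r_\lambda$ with
$\alpha^{r_\lambda}=\lambda$. Its candidates for blocks are orbits
$\alpha^K$ with $K=\langle H,r_\lambda\rangle$. Whenever a candidate fails,
it builds another transversal of short words, for $K:K_\alpha$, in order
to find an element of $G_\alpha\setminus H$. Beals~\cite{Beals25} builds
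these transversals by {\em deep sifting}, using two layers of
Babai--Szemer\'edi cubes~\cite{BS}. He then revises the analysis
in~\cite[Section 5.5]{Seress} term by term, exchanging the top level of
his data structure for each $K$ and amortizing the work on the other
levels.

We observe that short words for $K$ are not needed. A failed candidate
readily gives an element of $G_\alpha\setminus H$ as a word of length less
than $2n$. We cannot afford to multiply this word out. But we can rewrite
it as a product of Schreier generators, each of them short, and locate a
factor outside $H$ by following a single point (Lemma~\ref{trace}). The
whole primitivity test then becomes one loop, which we analyze from
scratch. It needs no cubes and no bookkeeping for the orbits of $H$, and
its transversal is an ordinary breadth-first search tree. A first
consequence is:

\begin{theorem}\label{small}
  For a transitive group $G=\langle S\rangle$ of degree $n$, time
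  $O(n\log^2|G|+n|S|\log|G|)$ suffices to find a block system or to prove
  that there is none.
\end{theorem}

Several ingredients are borrowed, although we prove each of them here.
Lemma~\ref{forest} is the method of Atkinson~\cite{Atkinson} and of
Atkinson, Hassan and Thorne~\cite{AHT}. The two-sided reduction in
Lemma~\ref{sift} is Beals's deep sifting rule~\cite{Beals25}, with balls in
place of cubes; it descends from Sims's sifting~\cite{Sims} and the
doubling arguments of~\cite{BS,BCFS}. The candidates $\alpha^K$ are those
of Sch\"onert and Seress~\cite{SS}, and our merging of classes is a
pared-down form of their search among candidates. The rewriting in
Lemma~\ref{trace} is the one that proves Schreier's lemma. The argument of
Section~\ref{actions}, which obtains a block from a long nonredundant
sequence, is again due to Beals~\cite{Beals25}.

\subsection{Nonredundant bases of primitive groups}
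A sequence of points $\beta_1,\ldots,\beta_\ell$ is {\em nonredundant}\/
for a permutation group if, for each $i$, some group element fixes
$\beta_1,\ldots,\beta_{i-1}$ and moves $\beta_i$. It is a {\em base}\/ if
its pointwise stabilizer is trivial. Any nonredundant sequence can be
extended to a nonredundant base, by repeatedly appending a point moved by
the current stabilizer.

As in~\cite{Beals25}, we call a primitive group {\em large}\/ if its socle
is $\Alt(m)^d$ in the action on $d$-tuples of $k$-subsets of an $m$-set,
for some $m$, $k$ and $d$. The following result, which depends on the
classification of finite simple groups, is also used in~\cite{Beals25}.
It is the only one that we quote without proof.

\begin{theorem}[Kelsey and Roney-Dougal {\cite[Theorem 1]{KRD}}]\label{krd}
  In a primitive group of degree $N$ that is not large, every nonredundant
  base has length at most $5\log N$.
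\end{theorem}

We shall prove the main theorem of~\cite{Beals25} in the following form,
which has $\log^4 n$ where the original has $\log^5 n$.

\begin{theorem}\label{main}
  There is an algorithm which, given generators $S$ of a transitive group
  $G\leq\Sym(\Omega)$ of degree $n$, runs in time
  $O(n\log^4 n+n|S|\log^2 n)$ and ends in one of three ways:
  \begin{enumerate}
  \item It proves that $G$ is primitive.
  \item It returns a block system for $G$.
  \item It proves that every primitive group induced by $G$ on a nontrivial
    invariant partition of $\Omega$, the partition into singletons
    included, is large.
  \end{enumerate}
\end{theorem}

\subsection{Organization}
Section~\ref{tools} sets up two subroutines. Section~\ref{testing} gives
the primitivity test and proves Theorem~\ref{small}.
Section~\ref{actions} deduces Theorem~\ref{main}.

\section{Joining and sifting}\label{tools}
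\subsection{Joining two points}

\begin{lemma}\label{forest}
  Given distinct points $\beta,\gamma$, we can build in time
  $O(n|S|+n\log n)$ a forest $F(\beta,\gamma)$ on $\Omega$ whose components
  form the finest invariant partition with $\beta$ and $\gamma$ in one
  cell. In time $O(n)$ we can write any given edge as
  $\{\beta^u,\gamma^u\}$, with $u$ a word over $S$ of length less than $n$.
\end{lemma}
\begin{proof}
  Start with the edge $\{\beta,\gamma\}$. For each edge $e$ in order of
  insertion, and each $s\in S$, insert $e^s$ if its ends lie in different
  components, and record that it came from $e$ and $s$. Fewer than $n$
  edges are inserted, and the records give the words $u$. We label points
  by their components and relabel the smaller component at each insertion,
  so no point is relabeled more than $\log n$ times. This gives the time
  bound.

  At the end, each $s\in S$ maps the two ends of any edge into one
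  component, so the partition into components is invariant. Conversely, an
  invariant partition that joins $\beta$ and $\gamma$ joins the ends of
  every edge.
\end{proof}

\subsection{Sifting}
Order $\Omega$ linearly, with $\alpha$ as its first point. The
{\em pivot}\/ of a permutation $g\neq 1$ is the first point that it moves.
For $X\subseteq G\setminus\{1\}$, let $X_\beta$ be the set of members of
$X$ with pivot $\beta$. Let $\Gamma_\beta$ be the set of images of $\beta$
under words over $X_\beta$ of length at most $|X_\beta|$. We call $X$ a
{\em table}\/ if
$$|\Gamma_\beta|\geq 2^{|X_\beta|}\quad\mbox{for all }\beta\in\Omega.$$
The empty set is a table. For a table $X$ we always write
$H=\langle X\setminus X_\alpha\rangle$, a subgroup of $G_\alpha$.

The set $\Gamma_\beta$ lies in the orbit of $\beta$ under the pointwise
stabilizer in $G$ of all earlier points. The lengths of these orbits are
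at most $n$, and their product is $|G|$. So a table with $\ell$ distinct
pivots satisfies
\begin{equation}\label{size}
  |X|\leq\min(\ell\log n,\ \log|G|).
\end{equation}

\begin{lemma}\label{sift}
  Let $X$ be a table, and suppose we are given $g\in G$ such that either
  \begin{itemize}
  \item[(a)] $g$ is not a product of at most $2|X|$ elements of
    $X\cup X^{-1}$, or
  \item[(b)] $g\in G_\alpha\setminus H$.
  \end{itemize}
  Then in time $O(n(|X|+1))$ we can extend $X$ to a table with one more
  element.
\end{lemma}
\begin{proof}
  We {\em sift}\/ $g$, that is, we repeat the following step while
  $g\neq 1$. Let $\beta$ be the pivot of $g$, and compute $\Gamma_\beta$ by
  breadth-first search.
  \begin{itemize}
  \item If $\Gamma_\beta^{\,g}\cap\Gamma_\beta=\emptyset$, add $g$ to $X$
    and stop. This element is new, since $\beta^g\notin\Gamma_\beta$. The
    new $\Gamma_\beta$ contains the old one and its image under $g$, so we
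    still have a table.
  \item Otherwise the search supplies words $s,t$ over $X_\beta$, of length
    at most $|X_\beta|$, with $\beta^{sg}=\beta^t$. Replace $g$ by
    $sgt^{-1}$, which fixes $\beta$ and all earlier points.
  \end{itemize}
  The pivot increases from step to step. A step costs
  $O(n(|X_\beta|+1))$, and a step with $X_\beta=\emptyset$ is the last,
  since then $\Gamma_\beta=\{\beta\}$. This gives the time bound.

  Suppose that we reached $g=1$. Undoing the replacements would express the
  original $g$ as a product of at most $2|X|$ elements of $X\cup X^{-1}$,
  none of them with pivot $\alpha$ if $g$ fixes $\alpha$. Then neither (a)
  nor (b) would hold. So an element is added.
\end{proof}

\section{Primitivity testing with Schreier generators}\label{testing}
\subsection{Candidate blocks}\label{candidates}
Call a point $\lambda\neq\alpha$ {\em good}\/ if some block contains both
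$\alpha$ and $\lambda$, or equivalently if $F(\alpha,\lambda)$ is
disconnected. Thus $G$ is primitive exactly when no point is good.

In this subsection we assume that we have a nonempty table $X$ and, for
every $\lambda\in\Omega$, a word $r_\lambda$ of length at most $2|X|$ in
stored elements of $G$, with $\alpha^{r_\lambda}=\lambda$ and with
$r_\alpha$ empty. Put
$$\Delta(\lambda)=\alpha^{\langle H,r_\lambda\rangle}.$$
If a block contains $\alpha$ and $\lambda$, then $r_\lambda$ and the
elements of $H$ map $\alpha$ into that block, and so they stabilize it.
Hence
\begin{equation}\label{good}
  \mbox{if $\lambda$ is good, then so is every point of
  $\Delta(\lambda)\setminus\{\alpha\}$.}
\end{equation}
The next lemma extracts a new stabilizer element from a failed candidate.

\begin{lemma}\label{trace}
  Let $\lambda\neq\alpha$. Suppose that $F(\alpha,\lambda)$ has been built
  and is connected, but that $\Delta(\lambda)\neq\Omega$. Then we can find
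  an element of $G_\alpha\setminus H$ in time $O(n|X|)$.
\end{lemma}
\begin{proof}
  Write $K=\langle H,r_\lambda\rangle$ and $\Delta=\alpha^K$. Multiply out
  $r_\lambda$, so that it can serve as a single letter. Since the forest is
  connected, some edge has exactly one end in $\Delta$. By
  Lemma~\ref{forest} we obtain a word $u$ of length less than $n$ with
  $$\beta^u\in\Delta,\qquad \gamma^u\notin\Delta,\qquad
    \mbox{where }\{\beta,\gamma\}=\{\alpha,\lambda\}.$$
  A breadth-first search of $\Delta$ gives a word $v$ of length less than
  $n$ over $(X\setminus X_\alpha)\cup\{r_\lambda\}$ with
  $\alpha^v=\beta^u$. The word $w=r_\beta uv^{-1}$ fixes $\alpha$. Since
  $r_\beta$ and $v$ lie in $K$, the point $\delta=\gamma^{r_\beta^{-1}}$
  lies in $\Delta$, while $\delta^w=\gamma^{uv^{-1}}$ does not.

  Spell $w$ as $y_1\cdots y_k$, with $k<2n$, and compute the points
  $\alpha_i=\alpha^{y_1\cdots y_i}$. As $\alpha_0=\alpha_k=\alpha$, we have
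  $$w=g_1\cdots g_k,\qquad\mbox{where }
    g_i=r_{\alpha_{i-1}}\,y_i\,r_{\alpha_i}^{-1}\in G_\alpha.$$
  Each Schreier generator $g_i$ is a word of length at most $4|X|+1$, so we
  can compute the points $\delta,\delta^{g_1},\delta^{g_1g_2},\ldots,
  \delta^w$ in total time $O(n|X|)$. This sequence starts inside $\Delta$
  and ends outside it, so we find a $g_i$ that takes a point of $\Delta$
  out of $\Delta$. Since $H$ preserves $\Delta$, we have $g_i\notin H$.
  Multiplying out this one word takes time $O(n|X|)$.
\end{proof}

\subsection{The test}
The procedure is shown in Figure~\ref{test}. Besides the table, it keeps a
partition of $\Omega\setminus\{\alpha\}$ into {\em classes}, each with a
distinguished member, its {\em leader}. A {\em round}\/ is one pass through
the while loop. The classes carry over from each round to the next.

\begin{figure}[ht]
\begin{algorithmic}[1]
\Procedure{Test}{$S,L$}
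  \State $X\gets\emptyset$; make each point other than $\alpha$ a class,
    led by itself
  \While{$X$ has fewer than $L$ distinct pivots}
    \State Find shortest words $r_\lambda$ over $S\cup X\cup X^{-1}$
      with $\alpha^{r_\lambda}=\lambda$, for all $\lambda$\label{bfs}
    \If{some $r_\lambda$ has length $2|X|+1$}
      \State $g\gets r_\lambda$\label{long}
    \Else
      \Repeat
        \State $\Lambda\gets$ a smallest class; $\lambda\gets$ its leader
        \State Search $\Delta(\lambda)$ from $\alpha$, stopping at any
          $\nu\notin\Lambda\cup\{\alpha\}$\label{search}
        \If{such a $\nu$ is found}
          \State Merge $\Lambda$ into the class of $\nu$, which keeps its
            leader
        \EndIf
      \Until{no such $\nu$ is found}
      \State {\bf if} $F(\alpha,\lambda)$ is disconnected {\bf then return}
        its components\label{blocks}
      \State {\bf if} $\Lambda$ is the only class {\bf then return}
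        ``primitive''\label{primitive}
      \State $g\gets$ the element of $G_\alpha\setminus H$ given by
        Lemma~\ref{trace}\label{new}
    \EndIf
    \State Sift $g$ into $X$, as in Lemma~\ref{sift}
  \EndWhile
  \State {\bf return} $X$
\EndProcedure
\end{algorithmic}
\caption{The primitivity test}\label{test}
\end{figure}

\begin{lemma}\label{loop}
  Let $L\geq 1$ be an integer and put $\mu=\min(L\log n,\log|G|)$. In time
  $O(n\mu^2+n|S|\mu)$, the procedure of Figure~\ref{test} correctly reports
  that $G$ is primitive, or returns a block system, or returns a table with
  $L$ distinct pivots.
\end{lemma}
\begin{proof}
  {\em Correctness.} We claim that a class containing a good point always
  has a good leader. This is true at the start. Suppose that $\Lambda$
  contains a good point and is merged into the class of $\nu$. Then
  $\lambda$ is good, so $\nu$ is good by~(\ref{good}), and so the leader of
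  the class of $\nu$ is good. Thus merging preserves the claim.

  Line~\ref{blocks} returns a block system by Lemma~\ref{forest}. If we
  reach line~\ref{primitive}, then $\lambda$ is not good, so no point of
  $\Lambda$ is good. If $\Lambda$ is the only class, it follows that $G$ is
  primitive.

  {\em Progress.} In line~\ref{long}, $g$ satisfies condition (a) of
  Lemma~\ref{sift}, because $r_\lambda$ is a shortest word taking $\alpha$
  to $\lambda$. In the other branch no point is at distance $2|X|+1$ from
  $\alpha$, so none is farther away. Then $X\neq\emptyset$, as $n\geq 2$,
  and the assumptions of Section~\ref{candidates} hold. In line~\ref{new}
  the forest is connected and
  $\Delta(\lambda)\subseteq\Lambda\cup\{\alpha\}\neq\Omega$. So
  Lemma~\ref{trace} applies, and $g$ satisfies condition (b). Hence every
  completed round adds one element to $X$. The number of pivots never
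  exceeds $L$, so $|X|\leq\mu$ by~(\ref{size}), and there are at most
  $\mu+1$ rounds.

  {\em Time.} Note that $\mu\geq\log n$, since $G$ is transitive. The
  search in line~\ref{search} applies the members of $X\setminus X_\alpha$
  and the word $r_\lambda$ to at most $|\Lambda|+1$ points, so it costs
  $O(|\Lambda|\mu)$. We label points by their classes and keep the classes
  in a heap ordered by size, so selecting and merging $\Lambda$ costs
  $O(|\Lambda|+\log n)$. Since $\Lambda$ is a smallest class, a merge at
  least doubles the size of the class of each point of $\Lambda$. The sum
  of $|\Lambda|$ over all merges in all rounds is therefore at most
  $n\log n$. So the merges, and the searches that lead to them, cost
  $O(n\mu\log n)=O(n\mu^2)$ in total.

  The rest of a round consists of a breadth-first search in
  line~\ref{bfs}, at most one further search and one forest, the
  computation of $g$, and one sift. By Lemmas~\ref{forest}, \ref{sift}
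  and~\ref{trace}, this costs $O(n\mu+n|S|)$. Summing over the rounds gives
  the stated bound.
\end{proof}

The last point of $\Omega$ is never a pivot. So for $L=n$ the third outcome
cannot occur, and Theorem~\ref{small} follows.

\section{Small-base actions on blocks}\label{actions}
To prove Theorem~\ref{main}, we run the test with
$L=\lfloor 5\log n\rfloor+1$. Then $\mu=O(\log^2 n)$, and by
Lemma~\ref{loop} the time is $O(n\log^4 n+n|S|\log^2 n)$. We are done
unless the test returns a table $X$ with pivots $\beta_1<\cdots<\beta_L$.
In that case we choose $x_i\in X_{\beta_i}$ for each $i$ and build the $L$
forests $F(\beta_i,\beta_i^{x_i})$, in time $O(n|S|\log n+n\log^2 n)$. If
one of them is disconnected, we return its components as a block system.

Suppose that all $L$ forests are connected. Let $\mathcal{P}$ be any
nontrivial invariant partition, and let $P_i$ be its cell containing
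$\beta_i$. The element $x_i$ fixes $\beta_1,\ldots,\beta_{i-1}$, so it
stabilizes $P_1,\ldots,P_{i-1}$. It moves $P_i$, because by
Lemma~\ref{forest} no nontrivial invariant partition joins $\beta_i$ and
$\beta_i^{x_i}$. Thus $P_1,\ldots,P_L$ is a nonredundant sequence for the
group induced on $\mathcal{P}$, and it extends to a nonredundant base of
length at least $L>5\log|\mathcal{P}|$. If the induced group is primitive,
then it is large by Theorem~\ref{krd}. This is the third outcome, and
Theorem~\ref{main} is proved.\qed

\end{document}
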